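\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\SL{\operatorname{SL}}
\newcommand\gap{\operatorname{gap}}
\newcommand\diam{\operatorname{diam}}

\begin{document}

\title[Hoeffding inequalities on hyperbolic spaces]{Random walks on hyperbolic spaces: Hoeffding inequalities with universal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

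\begin{abstract}
We prove Hoeffding inequalities around the drift for random walks on an arbitrary geodesic $\delta$-hyperbolic space. If the steps have length at most $\kappa$, the variance proxy is at most $C\kappa(\kappa+\delta)$ for every symmetric walk, and at most $C\kappa(\kappa/m+\delta)$ for every finitely supported walk with smallest weight $m$. The constant $C$ is universal, and we assume no properness, cocompactness, discreteness or non-elementarity. For proper cocompact spaces, Aoun and Sert obtained a variance proxy of order $\kappa^2(1+\ln^+\kappa)^2(1-\lambda)^{-4}$, where $\lambda$ is an operator norm in the regular representation. We improve it to $\kappa^2(1-\lambda)^{-1}$. All three bounds are optimal up to a constant factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a metric space $(M,d)$ with a basepoint $o$, and a product $R_n=X_1\cdots X_n$ of independent random isometries with common law $\mu$. Write $\kappa(g)=d(go,o)$, let $S$ be the support of $\mu$, and assume throughout that $0<\kappa_S:=\sup_{g\in S}\kappa(g)<\infty$. By Kingman's theorem, $\kappa(R_n)/n$ converges almost surely to the drift $\ell=\ell(\mu)$. We denote by $V(\mu)$ the infimum of the numbers $V>0$ such that
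\begin{equation}\label{eq.hoeffding}
\p\big(|\kappa(R_n)-n\ell|\geq nt\big)\leq 2\exp\Big(-\frac{nt^2}{V}\Big)\qquad\text{for all } n\geq1,\ t\geq0 .
\end{equation}
For translations of the real line, Hoeffding's inequality gives $V(\mu)\leq2\kappa_S^2$ whatever $\mu$ is. In this article we determine how much of this uniformity survives when $M$ is Gromov hyperbolic.

The asymptotic theory of non-elementary walks on hyperbolic spaces is well developed. It includes positivity of the drift \cite{MT}, central limit theorems \cite{BQ,MS}, large deviations \cite{BMSS,Gou} and the second order expansion of the rate function \cite{AMS}. Uniform lower bounds on the drift, with exponential estimates for linear progress, were recently obtained for weakly acylindrical actions by Fujiwara--Tanaka \cite{FT}.

The inequality \eqref{eq.hoeffding} is due in this setting to Aoun--Sert \cite{AS}, and to our knowledge their bounds on $V(\mu)$ have not been improved since. Suppose that $M$ is proper, that $G=\Isom(M)$ acts cocompactly and that $\mu$ is non-elementary. Let $\lambda_G$ be the regular representation of $G$, and put $\lambda_r=\|r\,\mathrm{Id}+(1-r)\lambda_G(\mu)\|$ for $r\in[0,1)$. Their main result \cite[Theorem 1.1, Remark 1.2]{AS} is
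\begin{equation}\label{eq.AS}
V(\mu)\leq C_M\,\frac{\kappa_S^2\,(1+\ln^+\kappa_S)^2}{(1-\lambda_r)^4},
\end{equation}
with an explicit constant $C_M$. For non-elementary measures on non-proper spaces, they bound $V(\mu)$ in terms of the harmonic measure \cite[Proposition 3.4]{AS}. These bounds can blow up as $\mu$ approaches an elementary measure. We show that $V(\mu)$ itself stays bounded if $\mu$ is symmetric, or if its weights stay away from zero. For general measures, we find the correct form of \eqref{eq.AS}.

\subsection{Concentration estimates with universal constants}

The Gromov product is $(x|y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$, and $M$ is \emph{$\delta$-hyperbolic} if $(x|y)_w\geq\min\{(x|z)_w,(z|y)_w\}-\delta$ for all $x,y,z,w$. For measurability, we assume either that $\mu$ is countably supported, or that $M$ is separable and $\mu$ is Borel for the topology of pointwise convergence. We call $\mu$ \emph{symmetric} if it is invariant under $g\mapsto g^{-1}$.

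\begin{theorem}\label{thm.main}
There is a universal constant $C$ with the following property. Let $M$ be a geodesic $\delta$-hyperbolic space and $\mu$ a probability measure on $\Isom(M)$ with bounded support $S$.
\begin{itemize}
\item[(i)] If $\mu$ is symmetric, then $V(\mu)\leq C\kappa_S(\kappa_S+\delta)$.
\item[(ii)] If $S$ is finite and $m_\mu=\min_{g\in S}\mu(g)$, then $V(\mu)\leq C\kappa_S\big(\kappa_S/m_\mu+\delta\big)$.
\end{itemize}
\end{theorem}

Thus symmetric walks satisfy Hoeffding's inequality in its classical form: the measure enters only through the size of its steps. The theorem applies, for instance, to curve graphs, to $\R$-trees and to dense subgroups of rank-one Lie groups.

\begin{remark}\label{rk.main}
1. (The constant) The proof is effective, but the resulting $C$ is very large and we do not compute it.\\[2pt]
2. (Infinite supports) The proof of (ii) works for every boundedly supported $\mu$, with $m_\mu$ replaced by
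$$\inf_{w\in M}\mu\big\{g:\ d(gw,w)\geq\tfrac12\sup\nolimits_{s\in S}d(sw,w)\big\}$$
whenever this number is positive.\\[2pt]
3. (Busemann cocycle) In case (i), and in Theorem \ref{thm.gap} below, we prove the same estimate for $d(R_nx,o)-d(x,o)$, uniformly in $x\in M$. This fails in case (ii), already for a single translation of $\R$.
\end{remark}

\subsection{The dependence on the spectral gap}

For $M$ proper, let $\mu_G$ be a left Haar measure on $G=\Isom(M)$, let $B_s=\{g\in G:\kappa(g)\leq s\}$, and set
$$\gap(\mu)=\inf_{\|f\|_2=1}\ \frac12\int\|\lambda_G(g)f-f\|_2^2\,d\mu(g).$$
Expanding the square shows that $\gap(\mu)\geq(1-\lambda_r)/(1-r)\geq1-\lambda_r$.

\begin{theorem}\label{thm.gap}
Let $M$ be a proper geodesic $\delta$-hyperbolic space on which $G$ acts cocompactly. Choose $D>\delta$ such that every point of $M$ is within $D/2$ of the orbit $Go$, and put $A_M=2200\ln\big(3\mu_G(B_{11D})/\mu_G(B_{D/2})\big)$. Then every boundedly supported probability measure $\mu$ on $G$ satisfies, for all $r\in[0,1)$,
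$$V(\mu)\leq A_M\frac{\kappa_S^2}{\gap(\mu)}\leq A_M\frac{\kappa_S^2}{1-\lambda_r}.$$
\end{theorem}

Compared with \eqref{eq.AS}, the logarithm of $\kappa_S$ disappears and the exponent drops from $4$ to $1$. Theorem \ref{thm.gap.text} gives a version without cocompactness. The next statement shows that our three bounds have the right order.

\begin{proposition}[Optimality]\label{prop.sharp}
There is a universal $c>0$ such that the following hold.
\begin{itemize}
\item[(i)] Let $\kappa>0$, $\delta\geq0$ and $m\in(0,1]$. Among measures with $\kappa_S=\kappa$ on geodesic $\delta$-hyperbolic spaces, there is a symmetric one with $V(\mu)\geq c\kappa(\kappa+\delta)$, and a finitely supported one with $m_\mu\geq m$ and $V(\mu)\geq c\kappa(\kappa/m+\delta)$.
\item[(ii)] On the $3$-regular tree, for all integers $q\geq1$ and $n\geq12$, there is a non-elementary measure with $\kappa_S=2q$, $m_\mu=1/n$, $\gap(\mu)\geq c/n$ and $V(\mu)\geq cn\kappa_S^2$.
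\end{itemize}
\end{proposition}

In particular, symmetry cannot be dropped from Theorem \ref{thm.main}(i).

\subsection{Some consequences}

\subsubsection{Hyperbolic groups and matrix products}
For hyperbolic groups and for discrete subgroups of rank-one groups, \cite[Corollaries 1.4 and 1.6]{AS} give bounds that lose a power of $m_\mu$, with an exponent coming from a uniform Tits alternative. As explained in \cite[Remark 1.7]{AS}, that method needs discreteness. Theorem \ref{thm.main}(ii) gives the exponent $1$ for the displacement in all groups at once, discrete or not. Here is the resulting statement for $2\times2$ matrices.

\begin{corollary}\label{cor.sl2}
Let $\mathrm k$ be a local field and $\mu$ a finitely supported probability measure on $\SL_2(\mathrm k)$ with top Lyapunov exponent $\chi$. Suppose that $\ln\|g\|\leq\kappa$ on $S$, where $\kappa>0$. Then, for a universal $c>0$ and all $n\geq 1$, $t\geq0$,
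$$\p\big(\,\big|\ln\|R_n\|-n\chi\big|\geq nt\big)\leq2\exp\Big(-\frac{c\,nt^2}{\kappa(\kappa/m_\mu+1)}\Big).$$
\end{corollary}

Indeed, for the standard operator norm, $2\ln\|g\|$ is the displacement of a basepoint in real hyperbolic $3$-space or in the suitably scaled Bruhat--Tits tree. No irreducibility and no positivity of $\chi$ are needed. For comparison, the estimates without irreducibility of Duarte--Klein \cite{DK} are locally uniform and of sub-exponential type.

\subsubsection{Rate function and speed of convergence}
Taking logarithmic limits in \eqref{eq.hoeffding}, or integrating it, gives the following.

\begin{corollary}
Let $V$ be any of the upper bounds of Theorems \ref{thm.main} and \ref{thm.gap}. Then $0\leq\E\kappa(R_n)-n\ell\leq\sqrt{2nV}$ and $\operatorname{Var}\kappa(R_n)\leq2nV$ for all $n$. For non-elementary $\mu$, the rate function of \cite{BMSS} satisfies $I_\mu(t)\geq(t-\ell)^2/V$.
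\end{corollary}

\subsection{On the proofs}
As in \cite{BQ,AS}, concentration comes from a martingale whose increments are controlled by the averages $\E(x|R_ko)_o$. These can be arbitrarily large under our hypotheses. For symmetric walks we show that, in suitable units, they are $O(\sqrt N)$, where $N$ is the time at which the walk stops being diffusive. A block of $N$ steps then contributes $O(N)$ to the variance, and $N$ cancels.

The bound $O(\sqrt N)$ rests on a finite-scale version of the classical argument, going back to Furstenberg \cite{Fur}, that the heaviest atoms of a stationary measure form an invariant set. A deep shadow of large mass yields one or two almost invariant directions. In such a direction the Busemann cocycle is, up to a sign, almost a quasimorphism, and symmetry forces the walk to remain diffusive. Without symmetry the walk may drift along an almost invariant segment. We then move the basepoint to the attracting end of that segment. Quasimorphisms along random walks were studied in \cite{BH}, and basepoints of small joint displacement play a central role in \cite{BF,FT}.

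\subsection*{Organization}
Section \ref{sec.tools} contains the martingale estimate and two auxiliary lemmas. Theorem \ref{thm.gap} is proved in Section \ref{sec.gap}. The two parts of Theorem \ref{thm.main} are proved in Sections \ref{sec.sym} and \ref{sec.finite}, independently of Section \ref{sec.gap}. Section \ref{sec.sharp} contains the examples.

\section{Concentration inequalities from bounds on Gromov products}\label{sec.tools}

This section turns bounds on Gromov products into concentration for the Busemann cocycle, and shows that the cocycle at a single point controls the displacement.

From now on $M$ is geodesic and $\delta$-hyperbolic. The letters $C,c$ denote positive universal constants that may change from line to line. We will need to vary the basepoint, so for $w\in M$ we put
$$\kappa_w(g)=d(gw,w),\qquad\sigma_w(g,x)=d(gx,w)-d(x,w),\qquad a_n(w)=\E\kappa_w(R_n).$$
The sequence $a_n(w)$ is subadditive, and $\ell=\inf_na_n(w)/n$ for every $w$. Gromov products are $1$-Lipschitz in each variable. We have $|\sigma_w(g,x)|\leq\kappa_w(g)$, $\sigma_w(g,x)=\sigma_x(g^{-1},w)$, and the cocycle relation $\sigma_w(gh,x)=\sigma_w(g,hx)+\sigma_w(h,x)$. Moreover,
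\begin{gather}
\sigma_w(g,x)=\kappa_w(g)-2(x|g^{-1}w)_w,\label{eq.sigma}\\
(gx|gy)_w-(x|y)_w=\tfrac12\big(\sigma_w(g,x)+\sigma_w(g,y)\big),\label{eq.conformal}\\
(x|y)_w\geq\kappa_w(g)\ \Longrightarrow\ |\sigma_w(g,x)-\sigma_w(g,y)|\leq2\delta.\label{eq.local}
\end{gather}
The first two are identities. For the third, $(x|g^{-1}w)_w$ and $(y|g^{-1}w)_w$ are both at most $(x|y)_w$, so they differ by at most $\delta$.

For a real random variable, let $\|Y\|_{\psi}=\sup_{p\geq1}p^{-1/2}\|Y\|_p$. Up to universal constants, $\|Y\|_\psi\leq Cs$ is equivalent to $\p(|Y|\geq u)\leq2e^{-cu^2/s^2}$ for all $u\geq0$ (see \cite[\S2.5]{Ver}). By Chernoff's bound, it holds if $\E e^{\theta Y}\leq Ce^{Cs^2\theta^2}$ for all $\theta\in\R$.

The following is a finite-horizon form of the martingale argument of \cite{BQ} and \cite[\S2]{AS}. The gain comes from grouping the steps into blocks.

\begin{proposition}\label{prop.martingale}
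Let $w\in M$, $r>0$ and an integer $J\geq1$ be given. Suppose that $\E(x|R_kw)_w\leq r$ for all $x\in M$ and $k\geq0$. Fix $x\in M$ and put $Y_n=\sigma_w(R_n^{-1},x)-n\ell$.
\begin{itemize}
\item[(i)] If $\E e^{\kappa_w(R_i)/r}\leq2$ for all $i\leq J$, then $\E e^{\theta Y_n}\leq Ce^{Cr^2\theta^2n/J}$ for $|\theta|\leq1/(2r)$.
\item[(ii)] If $w=o$ and $r=J\kappa_S$, then $\p(|Y_n|\geq nt)\leq2\exp\big(-nt^2/(64J\kappa_S^2)\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $a_k=a_k(w)$ and $\phi_k(z)=\E\sigma_w(R_k^{-1},z)$. By \eqref{eq.sigma}, $\phi_k$ takes values in $[a_k-2r,a_k]$. Hence $a_{j+k}=a_j+\E\phi_k(R_j^{-1}w)\geq a_j+a_k-2r$. So $a_k-2r$ is superadditive, and therefore at most $k\ell$. This gives $|\phi_k-k\ell|\leq2r$.

Consider the martingale $\sigma_w(R_i^{-1},x)+\phi_{n-i}(R_i^{-1}x)$ at the times $i=0,J,2J,\dots,n$. It starts within $2r$ of $n\ell$ and ends at $Y_n+n\ell$. Each of its $\lceil n/J\rceil$ increments has the form
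$$\xi=\sigma_w(g,z)+\phi_k(gz)-\phi_{k+j}(z),$$
where $j\leq J$, the point $z$ is determined by the past, and $g$ is an independent copy of $R_j^{-1}$.

In case (i), $j\ell\leq a_j\leq r$, so $|\xi|\leq\kappa_w(g)+5r$. For $|\theta|\leq1/(2r)$ we have $e^{\theta\xi}\leq1+\theta\xi+Cr^2\theta^2e^{|\xi|/r}$. The conditional expectation of $e^{\theta\xi}$ is thus at most $e^{Cr^2\theta^2}$, and (i) follows.

In case (ii), there is nothing to prove unless $t\leq2\kappa_S$ and $nt^2\geq32J\kappa_S^2$. Then $n\geq J$ and $nt-2r\geq nt/2$. There are at most $2n/J$ increments, and each lies, given the past, in an interval of length $4r$. The Azuma--Hoeffding inequality \cite{McD} gives the bound $2\exp\big(-2(nt/2)^2J/(32nr^2)\big)$, as required.
\end{proof}

\begin{lemma}\label{lem.transfer}
Let $Z_i$ have law $\nu^{*i}$, for a probability measure $\nu$ on $\Isom(M)$. Let $w,x\in M$, $v\geq0$, $p\geq4$ and $D\geq\delta$. Suppose that $\|\kappa_w(Z_1)\|_p\leq D$ and
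$$\|\sigma_w(Z_i,x)-iv\|_p\leq D\sqrt i\qquad(1\leq i\leq n).$$
Then $\|\kappa_w(Z_n)-nv\|_p\leq CD\sqrt n$. If $n$ is a power of $2$, the hypothesis is needed only when $i$ is a power of $2$.
\end{lemma}

\begin{proof}
Put $\beta=\sigma_w(\cdot,x)$ and $F=\kappa_w-\beta\geq0$. For isometries $g,h$, let $y=h^{-1}w$ and $y'=(gh)^{-1}w$. Expanding $(w|y')_x\geq\min\{(w|y)_x,(y|y')_x\}-\delta$ gives
$$F(gh)\leq\max\big\{F(h),\ F(g)+\beta(g)-\beta(h)-\beta(gh)\big\}+2\delta.$$
Let $i\geq2$, and take $g,h$ independent with laws $\nu^{*\lfloor i/2\rfloor}$ and $\nu^{*\lceil i/2\rceil}$. Since $v\geq0$, the positive part of $\beta(g)-\beta(h)-\beta(gh)$ has $L^p$ norm at most $3D\sqrt i$. So $f_i=\|F(Z_i)\|_p$ satisfies $f_1\leq2D$ and
$$f_i\leq2^{1/4}\max\{f_{\lfloor i/2\rfloor},f_{\lceil i/2\rceil}\}+5D\sqrt i.$$
As $\lceil i/2\rceil\leq2i/3$ and $2^{1/4}\sqrt{2/3}<1$, induction gives $f_n\leq CD\sqrt n$.
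\end{proof}

We also record a form of Ottaviani's inequality.

\begin{lemma}\label{lem.ottaviani}
Suppose that $\p(\kappa_w(R_i)>D)\leq1/4$ for all $i\leq n$, and let $W=\max_{i\leq n}\kappa_w(R_i)$. Then $\p(W>2D)\leq1/3$. If also $\kappa_w\leq D$ on $S$, then $\p(W>3Dq)\leq3^{-q}$ for every integer $q\geq1$.
\end{lemma}

\begin{proof}
Stopping when $\kappa_w(R_i)$ first exceeds $2D$ gives $\frac34\p(W>2D)\leq\p(\kappa_w(R_n)>D)\leq\frac14$. If $\kappa_w\leq D$ on $S$, the displacement at this stopping time is at most $3D$. Restart the walk there and iterate.
\end{proof}

\section{Explicit estimates in terms of the spectral gap}\label{sec.gap}

In this section we prove a more general form of Theorem \ref{thm.gap}. Let $M$ be proper, and let $\omega$ be a Radon measure on $M$ invariant under $S$. Suppose that, for some $D>\delta$, the closed balls satisfy
$$\Delta:=\frac{\sup_{y\in M}\omega(B(y,10D))}{\inf_{y\in M}\omega(B(y,D))}<\infty.$$
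Let $\pi$ be the natural unitary representation on $L^2(M,\omega)$ of the group of $\omega$-preserving isometries. Define $\gamma$ as $\gap(\mu)$ was defined, with $\pi$ in place of $\lambda_G$.

\begin{theorem}\label{thm.gap.text}
For all $x\in M$, $n\geq1$ and $t\geq0$,
$$\p\big(|\sigma_o(R_n^{\pm1},x)-n\ell|\geq nt\big)\leq2\exp\Big(-\frac{\gamma\,nt^2}{2200\,\kappa_S^2\ln(3\Delta)}\Big).$$
\end{theorem}

The idea of bounding shadows by matrix coefficients comes from \cite[\S5]{BQ} and is made quantitative in \cite[\S4]{AS}, through a union bound over pairs of balls. We use instead a single coefficient between two long tubes. In this section all Gromov products are based at $o$.

\begin{lemma}\label{lem.tube}
Suppose that $\kappa(g)\leq b$ and $(x|gy)\geq3b$. Then $d(o,y)\geq2b$, and $g$ maps every $u\in[o,y]$ with $b\leq d(o,u)\leq2b$ to within $6\delta$ of $[o,x]\cap B(o,3b)$.
\end{lemma}

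\begin{proof}
Both $d(o,x)$ and $d(o,gy)$ are at least $3b$, so $d(o,y)\geq2b$. Put $s=d(o,gu)=d(o,u)+\sigma_o(g,u)\leq3b$. Since $(y|u)=d(o,u)\geq\kappa(g)$, \eqref{eq.conformal} and \eqref{eq.local} give $(gy|gu)\geq s-\delta$. Let $z\in[o,x]$ be at distance $s$ from $o$. Then
$$(z|gu)\geq\min\{(z|x),(x|gy),(gy|gu)\}-2\delta\geq s-3\delta,$$
that is, $d(z,gu)\leq6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gap.text}]
Inverting the increments changes none of $\gamma,\kappa_S,\ell$, so we only treat $R_n^{-1}$. We may assume $\gamma>0$. Testing on non-negative functions shows that $\gamma\leq1$. For unit vectors $f$ we have $\operatorname{Re}\langle\pi(\mu)f,f\rangle\leq1-\gamma$, so $\Pi=\frac12(\mathrm{Id}+\pi(\mu))$ satisfies $\|\Pi\|^2\leq1-\gamma/2$.

Fix $j\geq1$ and put $b=j\kappa_S$. Let $g$ be the product of a random number $I$ of increments, where $I$ is an independent binomial variable with parameters $(j,1/2)$. Then $\kappa(g)\leq b$ and $\E\pi(g)=\Pi^j$. We claim that, for all $x,y\in M$,
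\begin{equation}\label{eq.tube}
\p\big((x|gy)\geq3b\big)\leq\sqrt{3\Delta}\,e^{-j\gamma/4}.
\end{equation}
We may assume $d(o,y)\geq2b$. Let $E$ be the closed $D$-neighbourhood of $\{u\in[o,y]:b\leq d(o,u)\leq2b\}$, and $F$ the closed $7D$-neighbourhood of $[o,x]\cap B(o,3b)$. The set $E$ contains $\lfloor b/(3D)\rfloor+1$ disjoint balls of radius $D$. The set $F$ is covered by $\lfloor b/D\rfloor+1$ balls of radius $10D$. Hence $\omega(F)\leq3\Delta\,\omega(E)$. By Lemma \ref{lem.tube}, $gE\subset F$ on the event in \eqref{eq.tube}. Its probability is therefore at most $\langle\Pi^j1_E,1_F\rangle/\omega(E)\leq\sqrt{3\Delta}\,\|\Pi\|^j$, which proves the claim.

Now take $y=R_ko$, independent of $g$. Then $gy$ has the law of $R_{k+I}o$, and this last point is within $b$ of $R_ko$. So the right side of \eqref{eq.tube} also bounds $\p((x|R_ko)\geq4j\kappa_S)$. With $\tau=\ln(3\Delta)/\gamma\geq1$, we obtain
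$$\E(x|R_ko)\leq4\kappa_S\sum_{j\geq0}\min\{1,\sqrt{3\Delta}\,e^{-j\gamma/4}\}\leq4\kappa_S\Big(2\tau+2+\frac4\gamma\Big)\leq32\tau\kappa_S.$$
Apply Proposition \ref{prop.martingale}(ii) with $J=\lceil32\tau\rceil\leq33\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gap}]
Let $\omega$ be the image of $\mu_G$ under $g\mapsto go$. Then $\pi$ is a subrepresentation of $\lambda_G$, so $\gamma\geq\gap(\mu)$. The choice of $D$ gives $\Delta\leq\mu_G(B_{11D})/\mu_G(B_{D/2})$. Take $x=o$ in Theorem \ref{thm.gap.text}.
\end{proof}

\section{Heavy shadows and the case of symmetric measures}\label{sec.sym}

The aim of this section is Proposition \ref{prop.heavy}, which describes the walks that give large mass to a deep shadow. It implies Theorem \ref{thm.main}(i) and is the main input for part (ii).

\subsection{Scales and good basepoints}\label{subsec.scales}
Let $T=\lceil1+\delta/\kappa_S\rceil$ in case (i) of Theorem \ref{thm.main}, and $T=\lceil1/m_\mu+\delta/\kappa_S\rceil$ in case (ii). In both cases we must show that $V(\mu)\leq CT\kappa_S^2$. We rescale the metric so that
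$$\kappa_S=1/T,\qquad\text{and hence}\qquad\delta\leq1.$$
It is then enough to prove that
\begin{equation}\label{eq.goal}
\|\kappa(R_{nT})-nT\ell\|_\psi\leq C\sqrt n\qquad(n\geq1).
\end{equation}
Indeed, if $k=nT+i$ with $n\geq0$ and $0\leq i<T$, the last $i$ steps change $\kappa(R_k)-k\ell$ by at most $2i/T\leq2\sqrt{k/T}$.

We call a point $w$ \emph{tame} if
\begin{equation}\label{eq.tame}
\p(\kappa_w(R_i)>7)\leq1/4\quad\text{for all }i\leq T
\end{equation}
and $\kappa_w\leq60$ on $S$. The point $o$ is tame. By Lemma \ref{lem.ottaviani}, a tame point satisfies
\begin{equation}\label{eq.tame.tail}
\p(\kappa_w(R_i)>180q)\leq3^{-q}\qquad(i\leq T,\ q=1,2,\dots).
\end{equation}

Let $K$ be a large universal constant. The constants $C,c$ do not depend on $K$, while $C_K,c_K$ may. We will use finitely many inequalities such as $CK^{2/3}<K^{3/4}$, and $K$ is chosen so that all of them hold.

A \emph{scale} is one of the integers $1,2,4,8,\dots$. For a tame point $w$, we use the following terms.
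\begin{itemize}
\item A scale $N$ is \emph{diffusive} if $a_{nT}(w)\leq2K\sqrt n$ for all scales $n\leq N$.
\item A diffusive scale $N$ is \emph{critical} if $a_{NT}(w)\geq K^{3/4}\sqrt N$.
\item A time $k$ is \emph{$L$-heavy} if $\p((x|R_kw)_w\geq2L)>2/5$ for some $x\in M$.
\item The point $w$ is \emph{good} if either all scales are diffusive, or there is a diffusive scale $N$ such that no time is $9K^{12}\sqrt N$-heavy.
\end{itemize}
Let $n$ be a diffusive scale and $i\leq nT$. Subadditivity, the binary expansion of $\lfloor i/T\rfloor$ and \eqref{eq.tame.tail} give $a_i(w)\leq CK\sqrt n$. By Markov's inequality and Lemma \ref{lem.ottaviani},
\begin{equation}\label{eq.moments}
\E\exp\Big(\frac{\kappa_w(R_i)}{CK\sqrt n}\Big)\leq2\quad\text{and}\quad\|\kappa_w(R_i)\|_8\leq CK\sqrt n\qquad(i\leq nT).
\end{equation}

\begin{proposition}\label{prop.heavy}
Let $w$ be tame, $N$ a critical scale and $L\geq K^6\sqrt N$. Suppose that the time $k$ is $L$-heavy. Then $\mu$ is not symmetric, and there is $x\in M$ such that
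$$\p\big((x|R_kw)_w\geq L\big)\geq\tfrac14\quad\text{and}\quad\p\big((R_i^{-1}x|x)_w\geq L/3\big)\geq\tfrac9{10}\ \text{ for all }i\leq T.$$
\end{proposition}

This will be used to find good points, at which the following estimate applies.

\begin{proposition}\label{prop.good}
If $w$ is good, then for all $x\in M$, $n\geq1$ and $|\theta|\leq c_K$,
$$\E\exp\big(\theta(\sigma_w(R_{nT}^{-1},x)-nT\ell)\big)\leq C_Ke^{C_Kn\theta^2}.$$
\end{proposition}

In the rest of this section, $w$ is a fixed tame point and Gromov products without a subscript are based at $w$. We write $y_k=R_kw$ and $a_k=a_k(w)$.

\subsection{Concentration at a good basepoint}

\begin{lemma}\label{lem.renewal}
Let $L\geq60$, and suppose that no time $\leq k$ is $L$-heavy. Then $\p((x|y_k)\geq10Lq)\leq(2/3)^q$ for all $x\in M$ and all integers $q\geq0$. In particular, $\E(x|y_k)\leq30L$.
\end{lemma}

\begin{proof}
Put $P(y)=(x|y)$. For all $y,y'\in M$,
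\begin{equation}\label{eq.proj}
(w|y')_y\geq P(y)-P(y')-\delta,\qquad(x|y')_y\geq P(y')-P(y)-\delta.
\end{equation}
For the first inequality we may assume $P(y')<P(y)-\delta$. Hyperbolicity then gives $(y|y')\leq P(y')+\delta$, while $(w|y')_y=d(w,y)-(y|y')\geq P(y)-(y|y')$. The second follows by exchanging $w$ and $x$, which replaces $P$ by $d(w,x)-P$.

Let $t\geq0$, and let $\tau$ be the first time at which $P(y_\tau)\geq t+4L$. Then $P(y_\tau)\leq t+5L$. Condition on the walk up to time $\tau$, on the event $\tau\leq k$. Since $k-\tau$ is not $L$-heavy, each of $(w|y_k)_{y_\tau}$ and $(x|y_k)_{y_\tau}$ is at least $2L$ with probability at most $2/5$. By \eqref{eq.proj},
$$\p(P(y_k)\geq t+10L)\leq\tfrac25\,\p(\tau\leq k),\qquad\p(P(y_k)\geq t)\geq\tfrac35\,\p(\tau\leq k).$$
The lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.good}]
Put $r_j=270K^{12}\sqrt j$ and let $0<|\theta|\leq1/(2r_1)$. Let $N'$ be the largest scale with $|\theta|\leq1/(2r_{N'})$, so that $1/N'\leq C_K\theta^2$.

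Suppose first that $N'$ is diffusive. Cutting the walk into blocks of length at most $N'T$ and using \eqref{eq.moments} gives $\E e^{|\theta|\kappa_w(R_{nT})}\leq2^{1+n/N'}$. By Jensen's inequality, the same number bounds $e^{|\theta|nT\ell}$. The expectation in the statement is thus at most $4^{1+n/N'}$, which suffices.

Otherwise, the scale $N$ in the definition of a good point exists and is smaller than $N'$. By Lemma \ref{lem.renewal} and \eqref{eq.moments}, Proposition \ref{prop.martingale}(i) applies with $r=r_N$ and $J=NT$, and gives the result.
\end{proof}

\subsection{Almost invariant directions}
Proposition \ref{prop.heavy} follows from two lemmas. The first one produces a direction in which the cocycle is almost additive up to a sign.

\begin{lemma}\label{lem.structure}
Let $L\geq100$ and let $k$ be $L$-heavy. There are $x\in M$ with $\p((x|y_k)\geq L)\geq1/4$ and disjoint Borel sets $H^+,H^-\subset\Isom(M)$ such that, with $H=H^+\cup H^-$ and $\beta=\sigma_w(\cdot,x)$,
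\begin{equation}\label{eq.quasi}
|\beta(gh)-\beta(h)\mp\beta(g)|\leq6\qquad(g\in H,\ h\in H^\pm).
\end{equation}
Moreover, $(hx|x)\geq L/3$ for all $h\in H^+$, and $\p(R_i^{-1}\notin H)\leq54(a_i+1)/L$ for all $i$.
\end{lemma}

\begin{proof}
Let $f_x(y)=\min\{1,((x|y)-L)^+/L\}$. Call $x$ and $x'$ \emph{close} if $(x|x')\geq L-1$. If they are not close, then $f_xf_{x'}=0$ by hyperbolicity. Put
$$q(x)=\E f_x(y_k),\qquad Q(x,x')=\E\max\{f_x(y_k),f_{x'}(y_k)\},$$
and let $q^*,Q^*$ be the suprema of these functions. By hypothesis, $q^*\geq2/5$.

By \eqref{eq.conformal}, $|f_{g^{-1}x}(y)-f_x(gy)|\leq\kappa_w(g)/L$. If $g$ is an independent copy of $R_i$, then $gy_k$ has the law of $y_{k+i}$, and $\E d(y_k,y_{k+i})=a_i$. It follows that
\begin{equation}\label{eq.maxprinciple}
\E\,Q(R_i^{-1}x,R_i^{-1}x')\geq Q(x,x')-2a_i/L.
\end{equation}
Taking $x=x'$ gives the same inequality for $q$.

Say that $g$ \emph{preserves} a pair $(x_1,x_2)$ if $gx_1$ is close to $x_1$ and $gx_2$ to $x_2$. Say that it \emph{reverses} the pair if $gx_1$ is close to $x_2$ and $gx_2$ to $x_1$. We claim that some pair with $q(x_1)\geq1/4$ is, for every $i$, preserved or reversed by $R_i^{-1}$ outside an event of probability at most $50(a_i+1)/L$.

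Suppose first that $Q^*\leq2q^*-1/20$. Choose $x_1=x_2$ with $q(x_1)\geq q^*-1/L$. If $x'$ is not close to $x_1$, then $q(x')\leq Q^*-q(x_1)\leq q^*-1/25$. The non-negative variable $q^*-q(R_i^{-1}x_1)$ has mean at most $(2a_i+1)/L$ by \eqref{eq.maxprinciple}. Markov's inequality gives the claim.

Suppose now that $Q^*>2q^*-1/20$. Choose $(x_1,x_2)$ with $Q(x_1,x_2)\geq Q^*-1/L$. Then $q(x_1)\geq Q(x_1,x_2)-q^*\geq1/4$. Consider any two pairs $(u_1,u_2)$ and $(u'_1,u'_2)$ at which $Q\geq Q^*-1/25$. For $l=1,2$,
$$q(u_l)+Q(u_1',u_2')\geq2Q^*-q^*-\tfrac2{25}>3q^*-\tfrac1{10}-\tfrac2{25}>1,$$
so $u_l$ is close to $u_1'$ or to $u_2'$. In the same way, each $u_l'$ is close to $u_1$ or to $u_2$. Hence the two pairs can be matched by a bijection between close points. The claim follows from \eqref{eq.maxprinciple} and Markov's inequality, applied this time to $Q^*-Q$.

Set $x=x_1$, so that $\p((x|y_k)\geq L)\geq q(x)\geq1/4$. Let $H$ be the set of $g$ with $\kappa_w(g)\leq L/4$ that preserve or reverse $(x_1,x_2)$. The bound on $\p(R_i^{-1}\notin H)$ follows from the claim and Markov's inequality. It remains to define $H^\pm$. Note that $\beta(gh)-\beta(h)=\sigma_w(g,hx_1)$.

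If $(x_1|x_2)\geq L/2$, take $H^+=H$ and $H^-=\emptyset$. Every $h\in H$ satisfies $(hx|x)\geq L/2-1\geq L/3$, and \eqref{eq.quasi} follows from \eqref{eq.local}.

If $(x_1|x_2)<L/2$, let $H^+$ and $H^-$ consist of the preserving and the reversing elements of $H$. They are disjoint by hyperbolicity. For $g\in H$, hyperbolicity also gives $|(gx_1|gx_2)-(x_1|x_2)|\leq2$. Hence $|\sigma_w(g,x_1)+\sigma_w(g,x_2)|\leq4$ by \eqref{eq.conformal}. Together with \eqref{eq.local}, this gives \eqref{eq.quasi}.
\end{proof}

The second lemma shows that the relation \eqref{eq.quasi} keeps the walk diffusive unless $\beta$ has a drift.

\begin{lemma}\label{lem.diffusive}
Let $N$ be a diffusive scale, $x\in M$ and $\beta=\sigma_w(\cdot,x)$. Let $H^\pm$ be disjoint Borel sets satisfying \eqref{eq.quasi}, whose union $H$ satisfies
\begin{equation}\label{eq.rare}
\p(R_i^{-1}\notin H)\leq K^{-4}\sqrt{n/N}\qquad\text{for all scales }n\leq N\text{ and all }i\leq nT.
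\end{equation}
Put $b_n=\E\beta(R_{nT}^{-1})$. Then $a_{NT}\leq C(K^{2/3}+\mathfrak b)\sqrt N$ in each of the following cases:
\begin{itemize}
\item[(a)] $\mu$ is symmetric, with $\mathfrak b=0$;
\item[(b)] $\p(R_j^{-1}\in H^-)\geq1/20$ for some $j\leq T$, with $\mathfrak b=0$;
\item[(c)] $H^-=\emptyset$, with $\mathfrak b$ the maximum of $|b_n|/\sqrt n$ over the scales $n\leq N$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout, $n$ ranges over the scales $\leq N$. Let $\epsilon=-1$ on $H^-$ and $\epsilon=1$ elsewhere. Define
$$e(g,h)=\beta(gh)-\beta(h)-\epsilon(h)\beta(g).$$
We always have $|e(g,h)|\leq2\kappa_w(g)$, and $|e(g,h)|\leq6$ if $g,h\in H$. Suppose that $g$ and $h$ have the laws of $R_i^{-1}$ and $R_{i'}^{-1}$ with $i,i'\leq nT$; they need not be independent. H\"older's inequality, \eqref{eq.moments} and \eqref{eq.rare} give
$$\|e(g,h)\|_2\leq6+2\|\kappa_w(g)\|_4\big(2K^{-4}\sqrt{n/N}\big)^{1/4}\leq\eta_n:=6+C\sqrt n\,(n/N)^{1/8}.$$
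Since $n$ runs over powers of $2$, we have $\sum_n\eta_n/\sqrt n\leq C$.

Let $s_n$ be the $L^2$ norm of $\beta(R_{nT}^{-1})$ in cases (a) and (b), and its standard deviation in case (c). By \eqref{eq.tame.tail}, $s_1\leq C$. We claim that
\begin{equation}\label{eq.doubling}
s_{2n}\leq\sqrt2\,s_n+C\eta_n.
\end{equation}
Let $g,h$ be independent copies of $R_{nT}^{-1}$. In case (c), the claim follows from $\beta(gh)=\beta(g)+\beta(h)+e(g,h)$. In case (a), it follows from
$$\beta(gh)=\epsilon(h)\big(\beta(g)-\beta(h^{-1})\big)+e(g,h)-e(h^{-1},h),$$
because $g$ and $h^{-1}$ are independent and have the same law.

In case (b), let $h'$ be an independent copy of $R_j^{-1}$. The products $gh'$ and $h'g$ have the same law. Expanding $\E\beta(gh')=\E\beta(h'g)$ gives
$$\big(1-\E\epsilon(h')\big)|b_n|\leq2|\E\beta(h')|+2\eta_n.$$
Since $1-\E\epsilon(h')\geq1/10$ and $|\E\beta(h')|\leq C$, we get $|b_n|\leq C\eta_n$. Now write
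$$\beta(gh)=\beta(h)+\epsilon(h)(\beta(g)-b_n)+\epsilon(h)b_n+e(g,h).$$
The first two terms are orthogonal in $L^2$, and \eqref{eq.doubling} follows again.

Dividing \eqref{eq.doubling} by $\sqrt{2n}$ and summing gives $s_n\leq C\sqrt n$. So in all cases $U_n=\beta(R_{nT}^{-1})-b_n$ satisfies $\|U_n\|_2\leq C\sqrt n$, and $|b_n|\leq(C+\mathfrak b)\sqrt n$. By \eqref{eq.moments},
$$\|U_n\|_4\leq\|U_n\|_2^{1/3}\|U_n\|_8^{2/3}\leq CK^{2/3}\sqrt n.$$
We conclude by Lemma \ref{lem.transfer} with $Z_n=R_{nT}^{-1}$, $v=0$ and $p=4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.heavy}]
Take $x$ and $H^\pm$ from Lemma \ref{lem.structure}. They satisfy \eqref{eq.rare}, since $54(a_i+1)/L\leq CK^{-5}\sqrt{n/N}$ for $i\leq nT$. In cases (a) and (b) of Lemma \ref{lem.diffusive} we would have $a_{NT}\leq CK^{2/3}\sqrt N$, which is impossible for a critical scale. So $\mu$ is not symmetric, and for every $i\leq T$ we have $\p(R_i^{-1}\in H^+)\geq1-\frac1{20}-K^{-4}\geq\frac9{10}$.
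\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(i)]
We check that $o$ is good. If some scale is not diffusive, let $N$ be the first scale with $a_{NT}(o)>K\sqrt N$. Then $N\geq2$ and $a_{NT}(o)\leq2a_{NT/2}(o)\leq2K\sqrt N$, so $N$ is critical. By Proposition \ref{prop.heavy}, no time is $9K^{12}\sqrt N$-heavy.

Proposition \ref{prop.good} therefore applies to $o$. Since $|\sigma_o(R_{nT}^{-1},x)-nT\ell|\leq2n$, its conclusion extends to all $\theta\in\R$ after increasing $C_K$. As $K$ is universal, we get $\|\sigma_o(R_{nT}^{-1},x)-nT\ell\|_\psi\leq C\sqrt n$ for every $x$. The case $x=o$ is \eqref{eq.goal}.
\end{proof}

\section{The case of finitely supported measures}\label{sec.finite}

We now prove Theorem \ref{thm.main}(ii). We keep the notation of \S\ref{subsec.scales}, so that $T\geq1/m_\mu$. The point $o$ need no longer be good, and we look for a better basepoint in the set $\mathcal T$ of tame points.

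\begin{proposition}\label{prop.basepoint}
If $\mathcal T$ is bounded, then it contains a good point.
\end{proposition}

\subsection{Moving the basepoint}
The weights of $\mu$ enter only through the following lemma.

\begin{lemma}\label{lem.weights}
Every point $w$ satisfying \eqref{eq.tame} is tame.
\end{lemma}

\begin{proof}
With probability at least $1-(1-m_\mu)^T>1/3$, some $X_i$ with $i\leq T$ has $\kappa_w(X_i)\geq\frac12\sup_S\kappa_w$. By Lemma \ref{lem.ottaviani}, with probability at least $2/3$ we have $\kappa_w(R_i)\leq14$ for all $i\leq T$, and then $\kappa_w(X_i)\leq28$ for all $i\leq T$. The two events meet, so $\sup_S\kappa_w\leq56$.
\end{proof}

The next lemma says that, at an extremity of $\mathcal T$, a heavy shadow must point back towards the other extremity.

\begin{lemma}\label{lem.back}
Let $w,w'\in\mathcal T$ satisfy $d(w,w')\geq\diam\mathcal T-1$. Let $N$ be critical for $w$ and $L\geq K^6\sqrt N$. If $k$ is $L$-heavy for $w$, then $\p\big((w'|R_kw)_w\geq L/8\big)\geq1/4$.
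\end{lemma}

\begin{proof}
We first note that, for any isometry $g$ and any $z,x\in M$,
\begin{equation}\label{eq.convex}
u\in[z,x]\ \text{ and }\ d(z,u)\leq(gx|x)_z\quad\Longrightarrow\quad\kappa_u(g)\leq3\kappa_z(g)+4\delta.
\end{equation}
Indeed, put $t=d(z,u)$. By \eqref{eq.conformal},
$$(u|gu)_z\geq\min\{(u|x)_z,(x|gx)_z,(gx|gu)_z\}-2\delta\geq t-\kappa_z(g)-2\delta,$$
and $d(z,gu)\leq t+\kappa_z(g)$. Expanding $(u|gu)_z$ gives \eqref{eq.convex}.

Take $x$ from Proposition \ref{prop.heavy}. Let $u\in[w,x]$ be at distance $L/3$ from $w$, and let $u'\in[o,u]$ be at distance $\min\{1084,d(o,u)\}$ from $u$. Fix $i\leq T$ and put $g=R_i^{-1}$. By \eqref{eq.tame.tail}, with probability at least $\frac9{10}-\frac19>\frac34$ we have both $(gx|x)_w\geq L/3$ and $\kappa_w(g)\leq360$. On this event, \eqref{eq.convex} gives $\kappa_u(g)\leq1084$, and hence $(gu|u)_o\geq d(o,u')$. A second use of \eqref{eq.convex}, now based at $o$, gives $\kappa_{u'}(g)\leq7$. So $u'$ is tame by Lemma \ref{lem.weights}.

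It follows that $d(w',u)\leq d(w,w')+1085$, and so $(w'|u)_w\geq L/6-543$. Whenever $(x|R_kw)_w\geq L$, hyperbolicity along the chain $w',u,x,R_kw$ gives $(w'|R_kw)_w\geq L/6-545\geq L/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.basepoint}]
Choose $w,w'\in\mathcal T$ with $\Lambda:=d(w,w')\geq\diam\mathcal T-1$. We show that one of them is good. Let $N$ be the first scale with $\max\{a_{NT}(w),a_{NT}(w')\}>K\sqrt N$; if there is none, both points are good. By \eqref{eq.tame.tail}, $N\geq2$, so by subadditivity $N$ is diffusive for both points. We may assume that $a_{NT}(w)>K\sqrt N$.

If $\Lambda<K^{12}\sqrt N$, apply Lemma \ref{lem.back} with $L=9K^{12}\sqrt N$. Since $(w'|\cdot)_w\leq\Lambda<L/8$, no time is $L$-heavy, and $w$ is good. From now on, assume that $\Lambda\geq K^{12}\sqrt N$.

\smallskip\noindent\emph{Step 1: the walk drifts along $[w,w']$.} Put
$$D(g)=\max\{\kappa_w(g),\kappa_{w'}(g)\},\quad\beta(g)=\sigma_w(g,w'),\quad\vartheta(g)=\tfrac12\big(\beta(g)-\beta(g^{-1})\big).$$
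Since $\beta(g^{-1})=\sigma_{w'}(g,w)$, we have $|\beta|\leq\min\{\kappa_w,\kappa_{w'}\}$, and $\vartheta$ changes sign when $w$ and $w'$ are exchanged.

Let $H=\{g:D(g)\leq\Lambda/2\}$. For $g,h\in H$ we have $(hw'|w')_w\geq\Lambda/2\geq\kappa_w(g)$, so $|\beta(gh)-\beta(g)-\beta(h)|\leq2$ by \eqref{eq.local}. Condition \eqref{eq.rare} holds by \eqref{eq.moments} and Markov's inequality. Lemma \ref{lem.diffusive}(c) then gives $K\leq C(K^{2/3}+\mathfrak b)$. Hence there is a scale $n\leq N$ with
$$|\E\beta(R_{nT}^{-1})|\geq K^{3/4}\sqrt n.$$
This scale is critical for both $w$ and $w'$.

We have $|\vartheta-\beta|\leq1$ on $H$, and $|\vartheta-\beta|\leq2D\leq4D^2/\Lambda$ outside $H$. So $\E|\vartheta-\beta|(R_{nT}^{-1})\leq1+CK^2n/\Lambda\leq2\sqrt n$. As $\vartheta(g^{-1})=-\vartheta(g)$, we get $|\E\vartheta(R_{nT})|\geq3\sqrt n$. After exchanging $w$ and $w'$ if necessary,
\begin{equation}\label{eq.drift}
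\E\vartheta(R_{nT})+2\leq-\sqrt n.
\end{equation}

\smallskip\noindent\emph{Step 2: a drift inequality.} Let $P(y)=(w'|y)_w\in[0,\Lambda]$. Then
$$P(gy)-P(y)=\tfrac12\big(\sigma_w(g,y)-\sigma_{w'}(g,y)\big),\qquad(w|y)_{w'}=\Lambda-P(y).$$
Abbreviate $P=P(y)$ and $D=D(g)$. We always have $|P(gy)-P|\leq D$. If $D\leq P\leq\Lambda-D$, then \eqref{eq.local}, applied at $w$ and at $w'$, gives $P(gy)-P\leq\vartheta(g)+2$. Otherwise we use $P(gy)-P\leq\vartheta(g)+2D$. In that case $P\leq2D$ or $P\geq\Lambda/2$, so $PD\leq2D^2+2DP^2/\Lambda$. In all cases,
$$P(gy)^2-P^2\leq2P\,(\vartheta(g)+2)+9D^2+8DP^2/\Lambda.$$
Put $L=K^6\sqrt n$, $P_k=P(R_kw)$ and $u_k=\E P_k^2$. Take $y=R_kw$, and let $g$ be an independent copy of $R_{nT}$. Using \eqref{eq.drift}, \eqref{eq.moments} and $L^2/\Lambda\leq\sqrt n$, we obtain
\begin{equation}\label{eq.lyapunov}
u_k\leq L^2\quad\Longrightarrow\quad u_{k+nT}\leq u_k-2\sqrt n\,\E P_k+CK^2n.
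\end{equation}

\smallskip\noindent\emph{Step 3: the point $w$ is good.} By Lemma \ref{lem.back}, an $L$-heavy time $k$ has $u_k\geq L^2/256$. It is therefore enough to show that $u_k\leq L^2/300$ for all $k$.

For $k\leq nT$ this follows from \eqref{eq.moments}. Suppose that it holds at all times before $k+nT$. Then no time $\leq k$ is $L$-heavy, so $\E P_k^3\leq CL^3$ by Lemma \ref{lem.renewal}. If $u_k\leq L^2/600$, then \eqref{eq.lyapunov} gives $u_{k+nT}\leq L^2/600+CK^2n\leq L^2/300$. If $u_k>L^2/600$, the Cauchy--Schwarz inequality gives $\E P_k\geq u_k^2/\E P_k^3\geq cL$. Then \eqref{eq.lyapunov} gives $u_{k+nT}\leq u_k-cK^6n+CK^2n\leq u_k$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}(ii)}
Suppose first that $\mathcal T$ is bounded, and let $w$ be a good point. Proposition \ref{prop.good} with $x=o$ applies to
$$\sigma_w(R_{nT}^{-1},o)-nT\ell=\sigma_o(R_{nT},w)-nT\ell.$$
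This variable is at most $2n$ in absolute value, so the estimate again extends to all $\theta$. Hence its $L^p$ norm is at most $C\sqrt{pn}$ for all $n$ and $p$. Apply Lemma \ref{lem.transfer} with basepoint $o$, $x=w$, $Z_n=R_{nT}$, $v=T\ell$ and $D=C\sqrt p$, for every $p\geq4$. This gives \eqref{eq.goal}.

Suppose now that there are tame points $w_l$ with $d(o,w_l)\to\infty$, and put $\beta_l=\sigma_o(\cdot,w_l)$. If $g,h$ are words of length at most $j$ in $S\cup S^{-1}$, then $(hw_l|w_l)_o\geq d(o,w_l)-60j$. By \eqref{eq.local}, once $l$ is large in terms of $j$,
\begin{equation}\label{eq.qm}
|\beta_l(gh)-\beta_l(g)-\beta_l(h)|\leq2.
\end{equation}
Along a subsequence, the limits $b_n^\pm=\lim_l\E\beta_l(R_{nT}^{\pm1})$ exist for all $n$. They satisfy $|b^\pm_{n+n'}-b^\pm_n-b^\pm_{n'}|\leq2$ and $|b_n^++b_n^-|\leq2$. So, for a suitable sign, there is $v\geq0$ with $|b_n^\pm-nv|\leq2$ for all $n$. Put $Z_n=R_{nT}^{\pm1}$ with this sign.

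Fix $n$ and take $l$ large. For $i\leq n$, the variable $\beta_l(Z_i)$ is a function of $i$ independent blocks of $T$ steps. By \eqref{eq.qm}, changing one block changes it by at most $10$. McDiarmid's bounded differences inequality \cite{McD} gives $\|\beta_l(Z_i)-iv\|_p\leq C\sqrt{pi}$. By Lemma \ref{lem.transfer}, $\|\kappa(R_{nT})-nv\|_\psi\leq C\sqrt n$. Since $n$ is arbitrary, $v=T\ell$, and \eqref{eq.goal} holds in this case too.\qed

\section{Optimality of the bounds}\label{sec.sharp}

We finish with the proof of Proposition \ref{prop.sharp}. By \eqref{eq.hoeffding}, if $\p(|\kappa(R_n)-n\ell|\geq cn\kappa_S)\geq c$ for one value of $n$, then $V(\mu)\geq c'n\kappa_S^2$, where $c'>0$ depends only on $c$.

\begin{proof}[Proof of Proposition \ref{prop.sharp}]
(ii) View the $3$-regular tree as the Cayley graph of $\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle$, with $o$ the identity. Put $a=(s_1s_2)^q$, so that $s_1as_1=a^{-1}$. Let $\mu$ give mass $1-2/n$ to $a$, and mass $1/n$ to each of $s_1$ and $s_3$. This measure is non-elementary, with $\kappa_S=2q$ and $m_\mu=1/n$.

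The group $\langle a,s_1,s_3\rangle$ is discrete, so $\lambda_G$ restricts to a multiple of its regular representation. As a group with marked generators, it is $D_\infty*\Z/2\Z$ for every $q$. Since this group is non-amenable, $\gap(\mu)\geq c/n$.

With probability at least $(1-2/n)^n\geq c$, we have $R_n=a^n$ and $\kappa(R_n)=n\kappa_S$. With probability at least $\frac13(1-2/n)^{n-1}\geq c$, we have
$$R_n=a^is_1a^{n-1-i}=a^{2i+1-n}s_1\quad\text{for some $i$ with }|2i+1-n|\leq n/2,$$
and then $\kappa(R_n)\leq\frac23n\kappa_S$. On one of these two events, $|\kappa(R_n)-n\ell|\geq n\kappa_S/6$. Hence $V(\mu)\geq cn\kappa_S^2$.

(i) By rescaling we may assume $\kappa=1$. It suffices to realise each term of the bounds separately. The Dirac mass at a reflection of $\R$ that moves $o$ by $1$ is symmetric and has $V(\mu)\geq1$. If $m\leq1/12$, a rescaled copy of the example in (ii), with $n=\lfloor1/m\rfloor$, has $V(\mu)\geq c/m$.

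Finally, let $\delta\geq3$ and $n=\lfloor\delta\rfloor-1$. Every space of diameter at most $\delta$ is $\delta$-hyperbolic, and every walk on it has zero drift. On the circle of length $2n$, the Dirac mass at the rotation by $1$ has $m_\mu=1$ and $\kappa(R_n)=n$, so $V(\mu)\geq c\delta$. For a symmetric example, take the graph of the cube $\{0,1\}^n$ and the uniform measure on the $n$ coordinate flips. Then $\kappa(R_n)\leq n$ and $\E\kappa(R_n)=\frac n2\big(1-(1-2/n)^n\big)\geq\frac25n$. So $\p(\kappa(R_n)\geq n/4)\geq1/5$, and again $V(\mu)\geq c\delta$.
\end{proof}

\end{document}
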